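# Exact excitation conditions for adaptive estimation and dissipative linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persistency of excitation characterizes uniform exponential convergence of gradient estimators with bounded regressors. We give a necessary and sufficient condition for convergence itself. It holds in every dimension $n$, in continuous, discrete and hybrid time, without boundedness assumptions. The condition is the divergence of one series, computed from Gramians of the regressor in $n-1$ elimination steps. In the plane it becomes a double integral, which gives exact criteria for the oscillator with arbitrary nonnegative damping and for Biernacki's problem. For $n\ge3$, convergence can depend on the adaptation gain matrix, so no condition of the classical kind can be exact. We also characterize parameter convergence in the standard adaptive control loop and prove the remaining critical case of the Chen–Guo conjecture.

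## 1. The problem and previous results

Let $S(t)$ be a symmetric, positive semidefinite, locally integrable $n\times n$ matrix, and consider
$$\dot x=-S(t)x. \tag{1}$$
For $S=\phi\phi^\top$ this is the error equation of the gradient estimator with regressor $\phi$. Its hybrid version, on a given unbounded hybrid time domain, is
$$\dot x=-A(t,j)x\ \text{ during flows},\qquad x^+=(I-B(t,j))x\ \text{ at jumps}. \tag{2}$$
Here $A\ge0$ is locally integrable, $0\le B\le I$, and both are symmetric. In both systems $|x|$ is nonincreasing. We call a system **convergent** if every solution, from every initial time, tends to zero. The problem is to decide which systems are convergent.

**Gradient estimators.** For bounded $S$, persistency of excitation (PE) is equivalent to uniform exponential stability [2]. Saoud, Maghenem, Loría and Sanfelice [1] introduced hybrid PE and proved it sufficient for (2) with bounded coefficients.

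Without PE, the standard sufficient condition is that of Praly [3] and Barabanov–Ortega [4]: for some partition of time into intervals $J_k$,
$$\sum_k\frac{\lambda_{\min}(G_k)}{1+\lambda_{\max}(G_k)^2}=\infty,\qquad G_k=\int_{J_k}S. \tag{3}$$
Chitour, Mason and Prandi [5] proved that this is sharp for the *class* of signals with prescribed eigenvalue bounds. That does not decide convergence for a given signal. By a theorem of Hartman [6, Ch. XIV], at least one nonzero solution decays if and only if $\int\operatorname{tr}S=\infty$.

**Adaptive control.** Boyd and Sastry [7] characterized parameter convergence for stationary references. For general signals, [8] gives a sufficient condition and notes that no necessary and sufficient one had been reported.

**Oscillators.** Two classical problems are planar cases of (1).

- For $\ddot u+h(t)\dot u+\omega^2u=0$, exact criteria were found by Smith [9], Hatvani–Krisztin–Totik [10] and Sugie [11], under positivity hypotheses on $h$. For intermittent damping there are sufficient conditions, such as [12].
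- Biernacki [13] initiated the question of when all solutions of $\ddot u+\omega(t)^2u=0$ with $\omega\uparrow\infty$ tend to zero. Armellini, Tonelli, Sansone and their successors gave sufficient conditions; see [6, 14].

**Stochastic gradient.** In 1986 Chen and Guo conjectured that the stochastic gradient algorithm is strongly consistent when the information matrix has condition number $O((\log r_k)^\alpha)$ with $\alpha\le1$. They showed that this fails for $\alpha>1$. Guo proved it for $\alpha\le1/3$. Yao and Zhang [15] proved it for $\alpha<1$ and left $\alpha=1$ open.

## 2. Results

The symbols $\lesssim$ and $\asymp$ hide positive constants depending only on $n$, unless stated otherwise. For a contraction $T$, let $d_1(T)\ge\dots\ge d_n(T)$ be the eigenvalues of $I-T^\top T$. Thus $d_n(T)=1-\|T\|^2$.

### 2.1 The exact test

Let $S$ be defined on $J$, which is a compact interval or $[0,\infty)$. Its **mass** is $E_1(S)=\int_J\operatorname{tr}S$. For $n\ge2$, define an $(n-1)\times(n-1)$ signal $\mathcal RS$ as follows.

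1. Cut $J$ into consecutive **blocks** $J_1,J_2,\dots$, each of mass in $[\frac12,1]$. If $E_1\le1$, use a single block. Put $G_k=\int_{J_k}S$.
2. Let $v_k$ be a unit eigenvector for the largest eigenvalue of $G_k$, and put $v_0=v_1$. Choose signs so that $c_k=\langle v_{k-1},v_k\rangle\ge0$.
3. Let the columns of $Q_0$ be an orthonormal basis of $v_0^\perp$, and put
$$Q_k=\Big(I-\frac{(v_{k-1}+v_k)(v_{k-1}+v_k)^\top}{1+c_k}\Big)Q_{k-1}.$$
The bracket is a reflection sending $v_{k-1}$ to $-v_k$. So the columns of $Q_k$ are an orthonormal basis of $v_k^\perp$.
4. On the **cell** $[k-1,k)$, let $\mathcal RS$ equal
$$H_k=Q_k^\top\big(G_k+v_{k-1}v_{k-1}^\top\big)Q_k.$$

Define $E_m=E_1(\mathcal R^{m-1}S)$ for $1\le m\le n$. Any choices permitted above may be used. No differential equation is solved in this construction. Note that $E_m<\infty$ implies $E_{m+1}<\infty$.

The idea is that block $k$ strongly damps the direction $v_k$, so a surviving solution stays near $v_k^\perp$. It then loses energy through the rest of $G_k$ and through the turning of this hyperplane. These are the two terms of $H_k$. Step 3 is parallel transport on the sphere.

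**Theorem 1.**

**(a)** If $J=[0,\infty)$, the space of solutions of (1) tending to zero has dimension
$$\nu=\#\{m:E_m=\infty\}.$$
In particular, **(1) is convergent if and only if $E_n=\infty$.**

**(b)** If $J$ is compact and $\Phi$ is the transition matrix across $J$, then
$$d_m(\Phi)\asymp\min(1,E_m),\qquad 1\le m\le n.$$

**(c)** In the same setting, $\|\Phi\|\le\exp(-\delta_nE_n)$, where $\delta_n>0$ depends only on $n$.

**(d)** These statements also hold for (2). Here $S$ equals $A$ during flows, and each jump is replaced by a unit interval on which $S=B$. In (b) and (c), $J$ must not split such an interval. In (a), $\nu$ is the dimension for all sufficiently late initial times, since jumps may be singular.

By (b), uniform exponential stability holds if and only if $E_n$ is bounded away from zero on all windows of some fixed length. This is an exact replacement for hybrid PE that needs no bound on $A$.

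**Systems with a non-strict Lyapunov function.** Suppose a linear hybrid system has a nonincreasing Lyapunov function $\zeta^\top P\zeta$, with $P$ absolutely continuous during flows and $P,P^{-1}$ bounded. Then $z=P^{1/2}\zeta$ satisfies
$$\dot z=(\Omega-A_0)z,\qquad z^+=O(I-B_0)z,$$
with $\Omega$ skew, $O$ orthogonal, $A_0\ge0$ and $0\le B_0\le I$. Let $\dot U=\Omega U$ and $U^+=OU$, starting from $I$. Then $x=U^\top z$ solves a system (2). So Theorem 1 applies once the lossless motion $U$ is known. In the plane, $U$ is given by a quadrature.

### 2.2 A closed formula

Put $\tau(t)=\int_0^t\operatorname{tr}S$ and $W(X,Y)=\operatorname{tr}X\operatorname{tr}Y-\operatorname{tr}(XY)$. Then $W(uu^\top,vv^\top)=|u\wedge v|^2$.

**Theorem 2.** Fix $\alpha>0$ and $n\ge2$. Then $\nu\ge2$ if and only if
$$\mathcal I_\alpha:=\iint_{0<s<t}e^{-\alpha(\tau(t)-\tau(s))}\,W(S(s),S(t))\,ds\,dt=\infty.$$
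For $n=2$ this is necessary and sufficient for convergence.

**Corollary.**

**(a)** Let $\omega>0$, and let $h\ge0$ be locally integrable. The oscillator $\ddot u+h(t)\dot u+\omega^2u=0$ is asymptotically stable if and only if
$$\iint_{0<s<t}h(s)h(t)\,e^{-\int_s^th}\,\sin^2\big(\omega(t-s)\big)\,ds\,dt=\infty.$$

**(b)** Let $\omega(t)$ be positive, nondecreasing and unbounded, possibly discontinuous. Put $T(\lambda)=\inf\{t\ge0:\omega(t)\ge\lambda\}$. All solutions of $\ddot u+\omega(t)^2u=0$ tend to zero if and only if
$$\iint_{\omega(0)<\lambda<\mu}\sin^2\Big(\int_{T(\lambda)}^{T(\mu)}\omega(t)\,dt\Big)\,\frac{d\lambda\,d\mu}{\mu^2}=\infty.$$

### 2.3 The gain can decide convergence

**Theorem 3.** Consider $\dot x=-\Gamma S(t)x$ with a constant gain $\Gamma=\Gamma^\top>0$.

**(a)** Convergence is unaffected by multiplying $\Gamma$ by a positive number. If $n\le2$, it does not depend on $\Gamma$ at all.

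**(b)** For every $n\ge3$ there is a smooth regressor $\phi$, bounded with all its derivatives, such that $\dot x=-\Gamma\phi\phi^\top x$ is convergent if and only if $\Gamma$ is not a multiple of $I$.

Take $\Gamma$ nonscalar and close to $I$. On every time window, the Gramians of $\phi$ and $\Gamma^{1/2}\phi$ have eigenvalues agreeing within a factor $1+\varepsilon$. Yet only the second regressor makes (1) convergent. Hence, for $n\ge3$, no condition invariant under constant invertible linear changes of the regressor can be exact. This includes (3), even with a free choice of partition.

### 2.4 Adaptive control

After a constant change of coordinates, the standard error model of model reference adaptive control is
$$\dot e=Ae+F(t,e)^\top\theta,\qquad \dot\theta=-F(t,e)e,\qquad A+A^\top<0, \tag{4}$$
with $A$ constant and $\theta\in\mathbb R^n$. Assume that $F$ is measurable in $t$ and locally Lipschitz in $e$, uniformly in $t$. Assume also that $F_0(t)=F(t,0)$ is bounded. Define two filtered signals by
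$$\dot\Psi=-\Psi+F_0,\qquad \dot M=-2M+2F_0\Psi^\top,\qquad \Psi(0)=0,\quad M(0)=0.$$

**Theorem 4.** We have $M=\Psi\Psi^\top+\Omega$ with $\Omega$ skew. The nonlinear system (4) is convergent if and only if $\dot w=-M(t)w$ is convergent. Equivalently, $E_n(U^\top\Psi\Psi^\top U)=\infty$, where $\dot U=-\Omega U$ and $U(0)=I$.

The criterion involves only the reference signal $F_0$. For $n=1$ it reads $\Psi\notin L^2$. For $n=2$ it is the integral of Theorem 2, with $U=\exp(-\int\Omega)$. For $n\ge3$ it requires the orthogonal flow $U$.

### 2.5 The Chen–Guo conjecture

Let $R_k=\sum_{i=1}^k\phi_i\phi_i^\top$ and $r_k=1+\operatorname{tr}R_k$, and assume $r_k\to\infty$. For the model $y_{k+1}=\phi_k^\top\theta+w_{k+1}$, the stochastic gradient algorithm is
$$\theta_{k+1}=\theta_k+r_k^{-1}\phi_k(y_{k+1}-\phi_k^\top\theta_k).$$
Put $B_k=\phi_k\phi_k^\top/r_k$ and $\Pi_k=(I-B_k)\cdots(I-B_1)$. Let $R(\rho)$ be the piecewise linear function with $R(r_k)=R_k$ for $k\ge0$, and set
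$$\Lambda(r)=\int_1^r\lambda_{\min}(R(\rho))\,\rho^{-2}\,d\rho.$$

**Theorem 5.**

**(a)** $\|\Pi_k\|^2\le e^{-\Lambda(r_k)/5}$. For $n=2$, $\Pi_k\to0$ if and only if $\Lambda(\infty)=\infty$.

**(b)** If $R_k$ has condition number $O(\log r_k)$, then $\|\Pi_k\|=O((\log r_k)^{-\delta})$ for some $\delta>0$.

Chen and Guo reduced strong consistency to $\Pi_k\to0$ (see [15, 16]), so (b) proves their conjecture. The hypothesis $r_k=O(r_{k-1})$ used in [15] is not needed. Section 8 recalls the reduction for martingale noise.

## 3. Comparing products of contractions

We will replace each factor of a long product by a simpler factor that need not be close to it in norm. The relation below allows this without any accumulation of constants. It is a quantitative form of Shmul'yan's equivalence of contractions [17].

Write $|x|_G^2=x^\top Gx$ and $D_T(x)=(|x|^2-|Tx|^2)^{1/2}$. For contractions $T,T'$, write $T\sim_\kappa T'$ if
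$$|\langle x,y\rangle-\langle Tx,T'y\rangle|\le\kappa\,D_T(x)D_{T'}(y)\qquad\text{for all }x,y.$$
By Cauchy–Schwarz, $T\sim_1T$.

For an infinite sequence of contractions $T_k$, the limit
$$P_i=\lim_{j\to\infty}(T_j\cdots T_i)^\top(T_j\cdots T_i)$$
exists by monotonicity. Its kernel consists of the states at step $i$ that decay. Since $P_i=T_i^\top P_{i+1}T_i$, the dimension of this kernel is nonincreasing in $i$. Call its eventual value $\nu(T_\bullet)$.

**Lemma 1.** Suppose $T_k\sim_\kappa T_k'$ for all $k$.

(i) The products $T=T_j\cdots T_i$ and $T'=T_j'\cdots T_i'$ satisfy $T\sim_\kappa T'$ and
$$(2\kappa)^{-1}D_T\le D_{T'}\le2\kappa D_T.$$
Hence $d_m(T)$ and $d_m(T')$ agree within a factor $4\kappa^2$.

(ii) For infinite sequences, $\nu(T_\bullet)=\nu(T'_\bullet)$.

*Proof.* (i) Let $x_{k+1}=T_kx_k$ and $y_{k+1}=T_k'y_k$, with $x_i=x$ and $y_i=y$. Telescoping and Cauchy–Schwarz give
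$$|\langle x,y\rangle-\langle Tx,T'y\rangle|\le\kappa\sum_kD_{T_k}(x_k)D_{T_k'}(y_k)\le\kappa D_T(x)D_{T'}(y),$$
because $\sum_kD_{T_k}(x_k)^2=D_T(x)^2$, and likewise for $T'$. Taking $y=x$ gives
$$D_T(x)^2+D_{T'}(x)^2+|Tx-T'x|^2=2\big(|x|^2-\langle Tx,T'x\rangle\big)\le2\kappa D_T(x)D_{T'}(x).$$
This proves the comparison of $D_T$ and $D_{T'}$. The statement about $d_m$ follows by min–max.

(ii) Put $\nu=\nu(T_\bullet)$ and fix $i_0$ with $\dim\ker P_{i_0}=\nu$. For $x\in\operatorname{ran}P_{i_0}$, let $x_i=T_{i-1}\cdots T_{i_0}x$. Then
$$x_i^\top P_ix_i=x^\top P_{i_0}x=\lim_{l\to\infty}|x_l|^2.$$
On the unit sphere of $\operatorname{ran}P_{i_0}$, this limit is uniform and bounded away from zero. So the vectors $x_i$ fill a subspace of dimension $n-\nu$, on which the Rayleigh quotient of $P_i$ tends uniformly to $1$.

Thus $I-P_i$ has $\nu$ eigenvalues equal to $1$, and the others tend to $0$. The corresponding statement holds for $I-P_i'$. By (i), the eigenvalues of the two matrices agree within a fixed factor, so the two counts coincide. ∎

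Let $0\le G\le2I$ and $c\ge1$. Call $T$ a **model of $G$** in either of the following cases.

- **(F)** $\operatorname{tr}G\le2$, and $T$ is the transition matrix of a system (1) across an interval on which $\int S=G$.
- **(J)** $T=I-B$, with $B$ symmetric, $0\le B\le I$ and $c^{-1}G\le B\le cG$.

**Lemma 2.** Any two models of $G$ satisfy $T\sim_\kappa T'$, with $\kappa$ depending only on $c$. In case (F), $D_T(x)\asymp|x|_G$.

*Proof.* We first show that every model satisfies
$$|\langle(I-T)x,y\rangle|\le C|x|_G|y|_G,\qquad |x|_G\le C\,D_T(x), \tag{5}$$
with $C=\max(3,c)$. In case (J), use Cauchy–Schwarz and $I-T^2=2B-B^2\ge B$.

Case (F) is the classical output-injection estimate (compare [2]). Let $x(t)$ start at $x$, and put
$$\varepsilon^2=\int x(t)^\top S(t)x(t)\,dt=\tfrac12D_T(x)^2.$$
Then
$$|\langle(I-T)x,y\rangle|=\Big|\int y^\top S(t)x(t)\,dt\Big|\le\varepsilon|y|_G.$$
Since $D_T(x)^2\le2\langle(I-T)x,x\rangle$, it follows that $\varepsilon\le|x|_G$. Next,
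$$|x(t)-x|\le\int\sqrt{\operatorname{tr}S(s)}\;|x(s)|_{S(s)}\,ds\le\sqrt2\,\varepsilon.$$
The triangle inequality therefore gives
$$|x|_G\le\varepsilon+\Big(\int|x(t)-x|^2\operatorname{tr}S(t)\,dt\Big)^{1/2}\le3\varepsilon.$$
This proves (5), and also $D_T(x)\asymp|x|_G$.

For two models, write
$$\langle x,y\rangle-\langle Tx,T'y\rangle=\langle(I-T)x,y\rangle+\langle x,(I-T')y\rangle-\langle(I-T)x,(I-T')y\rangle.$$
By (5), $|(I-T)x|\le\sqrt2\,C|x|_G$, and likewise for $T'$. So the absolute value of the right side is at most
$$(2C+2C^2)|x|_G|y|_G\le(2C+2C^2)C^2D_T(x)D_{T'}(y).\qquad∎$$

## 4. Proof of Theorem 1

We use induction on $n$. For $n=1$, the transition matrix is $e^{-\int S}$, and (a)–(c) are immediate. Let $n\ge2$.

### The elimination step

Suppose $E_1>1$. Let $\Phi_k$ be the transition matrix across $J_k$, and put
$$K_k=Q_k^\top G_kQ_k,\qquad q_k=Q_k^\top v_{k-1},\qquad T_k=Q_ke^{-K_k}Q_k^\top.$$
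Then $H_k=K_k+q_kq_k^\top$ and $\operatorname{tr}H_k\le2$.

The matrices $I-T_k$ and $G_k$ have a common orthonormal eigenbasis. On $v_k$, their eigenvalues are $1$ and a number in $[\frac1{2n},1]$. On the other basis vectors, they are $1-e^{-\lambda}$ and $\lambda$, with $0\le\lambda\le1$. So $T_k$ is a model of $G_k$ with $c=2n$. By Lemma 2,
$$\Phi_k\sim_\kappa T_k,\qquad \kappa=\kappa(n). \tag{6}$$

Put $Z_k=e^{-K_k}Q_k^\top Q_{k-1}$. For $i\le j$ we have the exact identity
$$T_j\cdots T_i=Q_j\,Z_j\cdots Z_{i+1}\,e^{-K_i}Q_i^\top. \tag{7}$$
The reflection in step 3 is an involution, and $Q_k^\top v_k=0$. Hence
$$Q_k^\top Q_{k-1}=I-\frac{q_kq_k^\top}{1+c_k}.$$
In particular $Z_1=e^{-K_1}$. The displayed matrix and $e^{-q_kq_k^\top}$ are both models of $q_kq_k^\top$. Also, $e^{-K_k}e^{-q_kq_k^\top}$ and $e^{-H_k}$ are both models of $H_k$ of type (F). Lemmas 1 and 2 give
$$Z_k\sim_{\kappa'}e^{-K_k}e^{-q_kq_k^\top}\sim_{\kappa'}e^{-H_k}, \tag{8}$$
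with an absolute constant $\kappa'$. Finally, $e^{-H_k}$ is the transition matrix of $\mathcal RS$ across cell $k$.

### Part (a)

If $E_1<\infty$, all $E_m$ are finite. The transition matrices are contractions with determinant at least $e^{-E_1}$. Their singular values are therefore at least $e^{-E_1}$, and $\nu=0$.

Let $E_1=\infty$. The map $e^{-K_i}Q_i^\top$ is onto $\mathbb R^{n-1}$ and has a one-dimensional kernel. So (7) gives $\nu(T_\bullet)=1+\nu(Z_\bullet)$. By (6), (8) and Lemma 1(ii),
$$\nu(S)=1+\nu(\mathcal RS).$$
Induction completes the proof.

### Part (b)

Suppose $E_1\le1$, and let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $G_1$. Each application of $\mathcal R$ deletes the largest eigenvalue. Hence $E_m=\lambda_m+\dots+\lambda_n\asymp\lambda_m$. Lemma 2 gives $d_m(\Phi)\asymp\lambda_m$.

Suppose $E_1>1$, with $N$ blocks. By (7), $T_N\cdots T_1=Q_NZ_N\cdots Z_1Q_1^\top$. Its singular values are $0$ and those of $Z_N\cdots Z_1$. By (6), (8) and Lemma 1(i),
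$$d_1(\Phi)\asymp1,\qquad d_{m+1}(\Phi)\asymp d_m(e^{-H_N}\cdots e^{-H_1}).$$
Induction again completes the proof.

### Part (c)

Let $\Sigma(S)$ be the supremum of $\sum_ld_n(\Phi(L_l))$ over finite families of nonoverlapping intervals $L_l\subset J$. Here $\Phi(L)$ is the transition matrix across $L$. Submultiplicativity gives $\|\Phi\|^2\le e^{-\Sigma(S)}$. So it suffices to prove $\Sigma(S)\gtrsim E_n$.

For $n=1$ we have $\Sigma(S)=2E_1$. If $E_1\le1$, use (b). Otherwise, by induction, it suffices to show $\Sigma(\mathcal RS)\lesssim\Sigma(S)$.

Take a family of intervals for $\mathcal RS$. The members contained in cell $k$ contribute at most $2\lambda_{\min}(H_k)\lesssim d_{n-1}(e^{-H_k})$ in total. Replace them by that cell. Enlarge every other member to the smallest union of cells containing it, which does not decrease its contribution. Each cell now lies in at most three members.

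To the member consisting of cells $i,\dots,j$, associate the blocks $i',\dots,j$, where $i'=\max(i-1,1)$. By (7), $\|T_j\cdots T_{i'}\|\le\|Z_j\cdots Z_i\|$. Therefore (6) and (8) give
$$d_{n-1}(e^{-H_j}\cdots e^{-H_i})\lesssim d_n(\Phi_j\cdots\Phi_{i'}).$$
Each block is used at most six times. So the associated intervals split into six nonoverlapping families, and the required bound follows.

### Part (d)

Cut time into bounded flow intervals and the inserted unit intervals. Across a flow interval, (1) and (2) have the same transition matrix. Across an inserted interval, their transition matrices are $e^{-B}$ and $I-B$. Both are models of $B$ of type (J) with $c=2$. Lemma 1 therefore transfers (a) and (b).

For (c), apply the rounding just used to the inserted intervals. At the cost of a constant factor, it replaces any family by a nonoverlapping family that splits none of them. Then apply Lemma 1(i) to each member. ∎

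## 5. Proof of Theorem 2 and its corollary

On positive semidefinite matrices, the bilinear form $W$ satisfies $0\le W(X,Y)\le\operatorname{tr}X\operatorname{tr}Y$. In particular, it is monotone in each argument. If $E_1<\infty$, then $\mathcal I_\alpha<\infty$ and $\nu=0$.

Let $E_1=\infty$, and use blocks of mass exactly $1$. With constants now also depending on $\alpha$,
$$\mathcal I_\alpha\asymp\sum_{k,l}e^{-\alpha|k-l|}W(G_k,G_l).$$
Put $\rho_k=1-\lambda_{\max}(G_k)$ and $\eta_k=|v_{k-1}\wedge v_k|$. Then $E_2=\sum_k(\rho_k+\eta_k^2)$. Since $G_k\ge v_kv_k^\top/n$,
$$W(G_k,G_k)=1-\operatorname{tr}G_k^2\ge\rho_k,\qquad W(G_{k-1},G_k)\ge\eta_k^2/n^2.$$
Thus $\mathcal I_\alpha\gtrsim E_2$.

For unit vectors, $|u\wedge v|=\|uu^\top-vv^\top\|_F/\sqrt2$, so this quantity satisfies the triangle inequality. Splitting off the top eigenvector of each Gramian gives, for $k\le l$,
$$W(G_k,G_l)\le\rho_k+\rho_l+|v_k\wedge v_l|^2\le\rho_k+\rho_l+(l-k)\sum_{k<i\le l}\eta_i^2.$$
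Since $\sum_dd^2e^{-\alpha d}<\infty$, summation gives $\mathcal I_\alpha\lesssim E_2$. Theorem 1(a) now proves Theorem 2. ∎

For $n=2$, the lower bounds also give $E_2\lesssim\sum_k\det(G_k+G_{k+1})$. So every convergent planar system satisfies (3) for one of the two ways of pairing consecutive blocks. By Theorem 3, this has no analogue for $n\ge3$.

*Proof of the corollary.* Let $\Omega_0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and consider
$$z'=\big(\vartheta'\,\Omega_0-h\operatorname{diag}(0,1)\big)z. \tag{9}$$
The rotation $x=e^{-\vartheta\Omega_0}z$ turns (9) into (1), with
$$\operatorname{tr}S=h,\qquad W(S(s),S(t))=h(s)h(t)\sin^2(\vartheta(t)-\vartheta(s)).$$

For (a), take $z=(\omega u,\dot u)$ and $\vartheta=\omega t$, and apply Theorem 2 with $\alpha=1$.

For (b), fill in the jumps of the graph of $\log\omega$. Parametrize the resulting curve by arc length as $(t(r),\sigma(r))$. Almost everywhere on $\{t'\ne0\}$ we have $\omega(t(r))=e^{\sigma(r)}$. Hence
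$$z(r)=\big(u(t(r)),\ e^{-\sigma(r)}\dot u(t(r))\big)$$
solves (9), with $h=\sigma'$ and $\vartheta(r)=\int_0^{t(r)}\omega$.

By Sturm comparison, $\dot u$ has arbitrarily large zeros, and at these $|u|=|z|$. Since $|z|$ is nonincreasing, $u\to0$ if and only if $z\to0$. Finally, $t(r)=T(e^{\sigma(r)})$ for $d\sigma$-almost every $r$. Using $e^\sigma$ as the variable in both integrations turns $\mathcal I_1$ into the stated integral. ∎

## 6. Proof of Theorem 3

**(a)** The substitution $x=\Gamma^{1/2}y$ gives (1) with signal $\Gamma^{1/2}S\Gamma^{1/2}$.

Let $x$ and $y$ solve (1) for $S$ and $\gamma S$ respectively. Then $\frac d{dt}\langle x,y\rangle=-(1+\gamma)x^\top Sy$. By Cauchy–Schwarz, the two transition matrices across any interval satisfy $\sim_\kappa$ with $\kappa=(1+\gamma)/(2\sqrt\gamma)$. Lemma 1 proves the first claim, and with it the case $n=1$.

For $n=2$, we have $W(X,Y)=\det(X+Y)-\det X-\det Y$. Passing to $\Gamma^{1/2}S\Gamma^{1/2}$ therefore multiplies $W$ by $\det\Gamma$. It changes the increments of $\tau$ by factors between $\lambda_{\min}(\Gamma)$ and $\lambda_{\max}(\Gamma)$. Since Theorem 2 holds for every $\alpha$, convergence is unaffected.

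**(b)** Put $g(x,y)=x^\top\Gamma^{-1}y$. All transition matrices are $g$-contractions. Let $P_V$ be the $g$-orthogonal projection onto a subspace $V$, and write $P_x=P_{\mathbb Rx}$.

Fix a smooth function $\chi\not\equiv0$ with compact support in $(0,1)$. A *pulse* is the regressor $\chi(t)v$ on a unit interval, with $|v|=1$. Call a matrix function of $\Gamma$ *attainable* if it is a limit, locally uniformly in $\Gamma$, of transition matrices of finite pulse sequences. The pulses must not depend on $\Gamma$. Products and locally uniform limits of attainable functions are attainable.

*Step 1: $P_V$ is attainable for every proper subspace $V$.* Apply one pulse for each vector $v_i$ in a Euclidean orthonormal basis of $V^\perp$. The resulting matrix fixes $V$ pointwise and preserves its $g$-orthogonal complement $\operatorname{span}\{\Gamma v_i\}$. A vector whose $g$-norm is preserved must be Euclidean-orthogonal to every $v_i$. So the matrix is a strict $g$-contraction on that complement, with norm continuous in $\Gamma$. Its powers converge locally uniformly to $P_V$.

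*Step 2: moving a line without loss.* Let $x(s)$, $0\le s\le1$, be a smooth nonvanishing curve, and let $\hat x$ be its $g$-normalization. Since $g(\hat x(s),\hat x(s+1/N))=1-O(N^{-2})$,
$$P_{x(1)}\cdots P_{x(1/N)}P_{x(0)}\,y\ \longrightarrow\ g(y,\hat x(0))\,\hat x(1), \tag{10}$$
locally uniformly in $\Gamma$. This also holds if the curve depends smoothly on $\Gamma$. If it does not depend on $\Gamma$, the limit is attainable.

*Step 3: a half-turn of a plane.* Let $a,c$ be Euclidean orthonormal vectors. Since $n\ge3$, there is a unit vector $b$ orthogonal to both. Put
$$x(s)=a\cos\pi s+b\sin\pi s,\qquad V(s)=\operatorname{span}\{x(s),c\},\qquad \tilde x(s)=x(s)-P_cx(s).$$
Then $P_{V(s)}=P_c+P_{\tilde x(s)}$ and $P_cP_{\tilde x(s)}=P_{\tilde x(s)}P_c=0$. Also $\tilde x(1)=-\tilde x(0)$. By (10), the products of the $P_{V(i/N)}$ converge to $P_c-P_{\tilde x(0)}$, which is therefore attainable.

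This map sends $a$ to $2P_ca-a$. Multiplying by $P_a$ on both sides shows that
$$(2\rho^2-1)P_a\ \text{ is attainable},\qquad \rho^2=\frac{g(a,c)^2}{g(a,a)g(c,c)}<1.$$
The factor $2\rho^2-1$ has modulus $1$ exactly when $g(a,c)=0$.

*Step 4: the regressor.* Let $u_1,\dots,u_n$ be the standard basis. Use Step 3 successively for all pairs
$$(a,c)=(u_i,u_j)\quad\text{and}\quad(a,c)=\Big(\frac{u_i+u_j}{\sqrt2},\frac{u_i-u_j}{\sqrt2}\Big),\qquad i<j.$$
Connect the successive lines $\mathbb Ra$ by Step 2, starting and ending at $\mathbb Ru_1$. Squaring the product gives an attainable function $\mu(\Gamma)P_{u_1}$ with $0\le\mu\le1$. Moreover, $\mu=1$ exactly when all these pairs are $g$-orthogonal, that is, when $\Gamma$ is scalar.

Choose finite pulse sequences whose transition matrices $M_k(\Gamma)$ satisfy
$$\|M_k(\Gamma)-\mu(\Gamma)P_{u_1}\|\le2^{-k}\qquad\text{for }k^{-1}I\le\Gamma\le kI.$$
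Let $\phi$ be their concatenation. It is smooth and bounded with all its derivatives.

If $\Gamma$ is not scalar, the $g$-norm of $M_k(\Gamma)$ tends to $\mu(\Gamma)<1$, so the system is convergent. If $\Gamma$ is scalar, then for large $i$ and all $j\ge i$,
$$|M_j\cdots M_iu_1-u_1|\le\sum_{k\ge i}2^{-k}\le\tfrac12.$$
So some solution does not decay. ∎

## 7. Proof of Theorem 4

The matrix $N=M+M^\top-2\Psi\Psi^\top$ satisfies $\dot N=-2N$ and $N(0)=0$. Hence
$$M+M^\top=2\Psi\Psi^\top. \tag{11}$$
This is the first assertion. The last assertion follows from Theorem 1 by the substitution $x=U^\top w$. It remains to compare (4) with $\dot w=-Mw$.

Let $X=(e,\theta)$ and $w$ be solutions on $[s,\infty)$, and let $\|\cdot\|_2$ be the norm of $L^2(s,\infty)$. Constants below may depend on $A$, $F$ and an upper bound for $|X(s)|$, but not on $s$. The signals $\Psi$ and $M$ are bounded. Put
$$p=\Psi^\top\theta,\qquad z=e-p,\qquad r=\Psi^\top w,$$
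$$f=|e|+|z|+|M\theta|,\qquad g=|r|+|Mw|.$$

**Energy estimates.** We have $\frac d{dt}|X|^2=e^\top(A+A^\top)e$ and $\frac d{dt}|w|^2=-2|r|^2$. Thus both norms are nonincreasing, $\|e\|_2\le C|X(s)|$, and $\|r\|_2\le|w(s)|$. Differentiation gives
$$\begin{aligned}
\dot z&=-z+O(|e|),\\
\tfrac d{dt}(M\theta)&=-2M\theta+2F_0p+O(|e|),\\
\tfrac d{dt}(Mw)&=-(2I+M)Mw+2F_0r.
\end{aligned}$$
Each equation is an exponentially stable filter, the last one by (11). Therefore
$$\|f\|_2\le C|X(s)|,\qquad \|g\|_2\le C|w(s)|. \tag{12}$$
We also have
$$|p|+|\dot z|+|\dot\theta|\le Cf,\qquad |\dot w|+|M^\top w|\le Cg,\qquad \dot r=F_0^\top w+O(g).$$

**An almost conserved pairing.** Define
$$\mathcal B=w^\top\theta+z^\top r+\tfrac12w^\top M\theta,$$
so that $|\mathcal B|\le C|X||w|$. Its three terms satisfy
$$\begin{aligned}
\tfrac d{dt}(w^\top\theta)&=-w^\top M^\top\theta-w^\top F_0e+O(|e|^2|w|),\\
\tfrac d{dt}(z^\top r)&=w^\top F_0e-w^\top F_0p+O(fg),\\
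\tfrac12\tfrac d{dt}(w^\top M\theta)&=-w^\top M\theta+w^\top F_0p+O(fg).
\end{aligned}$$
By (11), the explicit terms sum to $-2r^\top p=O(fg)$. Hence
$$\sup_{t\ge s}|\mathcal B(t)-\mathcal B(s)|\le C\big(\|f\|_2\|g\|_2+\|f\|_2^2\,|w(s)|\big). \tag{13}$$

**Conclusion.** Suppose $|X(t)|\to\ell>0$. Since $f\in L^2$, there are times $s\to\infty$ with $f(s)\to0$. Start $w$ at $w(s)=\theta(s)$. Then $\mathcal B(s)=\ell^2+o(1)$, and the right side of (13) is $o(1)$. For a large such $s$, the pairing stays away from zero, so $w$ does not decay.

Conversely, suppose some $w$ does not decay, and scale it so that $|w(t)|\to1$. Take times $s\to\infty$ with $g(s)\to0$. Start $X$ at $X(s)=(0,\eta w(s))$, where $0<\eta\le1$. Then $\mathcal B(s)=\eta(1+o(1))$. By (12), the right side of (13) is at most $\eta\,o(1)+C\eta^2$. Choose $\eta$ small and then $s$ large. The pairing stays away from zero, so $X$ does not decay. ∎

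## 8. Proof of Theorem 5

Use $\rho\ge1$ as time, and put $S(\rho)=R'(\rho)/\rho$. On $(r_{k-1},r_k)$, the matrix $R'$ is the orthogonal projection onto $\mathbb R\phi_k$. Across this interval, the flow multiplies the $\phi_k$-direction by $r_{k-1}/r_k$ and fixes its complement. So its transition matrix is exactly $I-B_k$.

**(a)** We add a filtered Gramian to the Lyapunov function, in the spirit of strictification [18]. Let $Y=R/\rho$, so that $0\le Y\le I$. Along a solution, put $u=x^\top Yx$ and $v=x^\top R'x$. Then $\rho\,(|x|^2)'=-2v$, and
$$\rho u'=v-u-2x^\top YR'x\le v-u+2\sqrt{uv}\le3v-\tfrac12u.$$
The function $V=\frac32|x|^2+u$ lies between $\frac32|x|^2$ and $\frac52|x|^2$. It satisfies
$$\rho V'\le-\tfrac12u\le-\tfrac15\lambda_{\min}(Y)V.$$
Since $V(1)=\frac32|x(1)|^2$, integration gives $\|\Pi_k\|^2\le e^{-\Lambda(r_k)/5}$.

For $n=2$, we have $\tau=\log\rho$ and $W(R,R')=(\det R)'$. By Tonelli's theorem,
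$$\mathcal I_1=\int_1^\infty\frac{(\det R)'}{\rho^2}\,d\rho=2\int_1^\infty\frac{\det R}{\rho^3}\,d\rho\le2\Lambda(\infty).$$
So $\Lambda(\infty)=\infty$ is necessary, by Theorem 2.

**(b)** The case $n=1$ follows from (a), since then $R(\rho)=\rho-1$. Let $n\ge2$. The hypothesis gives $\lambda_{\min}(R_k)\ge c\,r_k/\log r_k$ for large $k$.

Testing $R_k$ on a unit vector orthogonal to $\phi_k$ gives $\lambda_{\min}(R_k)\le r_{k-1}$. Hence $\log r_k\le2\log r_{k-1}$ for large $k$. By concavity of $\lambda_{\min}$, for $\rho\in[r_{k-1},r_k]$,
$$\lambda_{\min}(R(\rho))\ge\frac{c\,\rho}{\log r_k}\ge\frac{c\,\rho}{2\log\rho}.$$
Thus $\Lambda(r)\ge\frac c2\log\log r-C$, and (a) applies. ∎

**Strong consistency.** For completeness, here is Chen and Guo's reduction in the basic case. Let $\phi_k$ be adapted, and let $w_k$ be martingale differences with bounded conditional variances.

The sum $\sum|\phi_k|^2r_k^{-3/2}$ is finite, so $\sum\phi_kw_{k+1}r_k^{-3/4}$ converges almost surely. Abel summation then gives
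$$s_k:=\sum_{i\ge k}\phi_iw_{i+1}/r_i=O(r_k^{-1/4}).$$
The vector $z_k=\theta_k-\theta+s_k$ satisfies
$$z_{k+1}=(I-B_k)z_k+B_ks_k,\qquad \sum_k|B_ks_k|\le C\sum_k|\phi_k|^2r_k^{-5/4}<\infty.$$
The factors $I-B_k$ are invertible contractions. If $\Pi_k\to0$, their products from any starting index therefore tend to zero. Variation of constants and dominated convergence give $z_k\to0$. Hence $\theta_k\to\theta$ almost surely on that event.
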